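# MacDowell–Mansouri supergravity with non-abelian gauge fields and exact local supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct actions $-\int\mathrm{str}\,\mathcal F\circledast\mathcal F$ for an $su(2,2|n)$ connection that are locally supersymmetric with no constraint on the fields. They describe $\mathcal N=3$ supergravity with gauge group $SO(3)$, and $\mathcal N=1$ supergravity coupled to Yang–Mills fields of any compact group. The spin-1/2 fields enter the connection through the matter ansatz, alongside the gravitini. Invariance is proved to all orders in the fermions. We also prove a converse: in this family of actions, with the R-symmetry gauged, the only other locally supersymmetric model is the known abelian $\mathcal N=2$ theory. The same argument shows that the conditional supersymmetry of the effective $SU(2,2|2)$ model cannot be completed to a local one.

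## 1 Introduction

The dynamics of an internal gauge field follows from the square of its curvature. MacDowell and Mansouri showed that this is also true of anti-de Sitter gravity and of $\mathcal N=1$ supergravity, if the Hodge dual is replaced by an operator on the gauge algebra [2]. Their construction extends to $\mathcal N=2$ with one abelian vector field [3], and it has since been related to boundary supersymmetry [4,5].

Non-abelian gauge fields are harder to include. Alvarez, Delage, Valenzuela and Zanelli obtained $U(1)\times SU(2)$ Yang–Mills fields from an $su(2,2|2)$ connection and a generalized Hodge operator $\circledast$ [1]. Their supersymmetry is *conditional*: the action is invariant on configurations that satisfy certain constraints, for example the Rarita–Schwinger equation together with torsion constraints. The extension to $su(2,2|N)$ has the same property [6]. A recent study of $OSp(\mathcal N|4)$ leaves the supersymmetric completion beyond $\mathcal N=2$ to terms outside the curvature pairing [7]. Conformal supergravity also uses these superalgebras [8], but it has higher derivatives.

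Spin-1/2 fields can be placed in a connection by the *matter ansatz*, which multiplies a spinor by the vierbein [9,10]. In the four-dimensional models studied so far, this ansatz is incompatible with arbitrary local supersymmetry parameters. At most, twistor or Killing spinors survive [11,12].

In this paper we remove both limitations by putting gravitini and matter-ansatz fermions in the same connection. Their mixed curvature supplies the coupling that a non-abelian gauge field needs. Supersymmetry then holds for all configurations, with up to three supersymmetries or with an arbitrary compact gauge group.

Supergravities with these spectra have long been known in components [13,14], and there are uniqueness theorems for them [15]. We do not claim new second-order dynamics. The new results are the Yang–Mills form of the actions, the compatibility of the matter ansatz with local supersymmetry, and the classification of the supersymmetric actions in this family. Our invariance proof is self-contained. It borrows the 1.5-order method [3] and the idea of passing to a chiral Lagrangian [16], which was applied to ungauged $\mathcal N=3$ supergravity in [17].

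Section 2 states the results and section 3 fixes the notation. Section 4 gives the Lagrangian and its supersymmetry. Section 5 proves the converse, and section 6 concludes. The appendices contain the spinor algebra.

## 2 Conditional and local symmetries

Under a gauge transformation $\delta\mathcal A=\mathcal D\lambda$, the action

$$S=-\int\mathrm{str}\,\mathcal F\circledast\mathcal F \tag{2.1}$$

changes by a term $\int\mathrm{str}\,\lambda\,\mathcal D\Upsilon$, where $\Upsilon=0$ are the field equations. A symmetry is conditional, in the sense of [1], if one has to impose $\mathcal D\Upsilon=0$. This condition follows from the field equations for any action built from a connection, so it does not imply a Noether identity.

We ask for more. A *local supersymmetry* is a transformation that leaves $S$ invariant, up to boundary terms, for every configuration with invertible vierbein. It depends on an arbitrary Weyl spinor $\lambda(x)$ and its conjugate, and it starts as $\delta\psi_i=n_iD\lambda+\dots$, with $n\ne0$ a constant vector. Once the Lorentz connection is eliminated, the other terms in the variation of the fermions contain no derivatives of the parameter. There are $\mathcal N$ local supersymmetries if such a transformation exists for every $n\in\mathbb C^{\mathcal N}$.

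Our actions depend on the following data:

- A compact Lie algebra $\mathfrak k$ with an invariant Euclidean metric. Its gauge fields, in an orthonormal basis, are $A_I$.
- $\mathcal N$ gravitini $\psi_i$, on which $\mathfrak k$ acts by real antisymmetric matrices $c_I$.
- Weyl fermions $\chi_A$ in a unitary representation $V$ of $\mathfrak k$.
- A $\mathfrak k$-invariant tensor $t^A_{iI}$.

Three choices are distinguished:

| | $\mathcal N$ | $\mathfrak k$ | $c_{Iij}$ | $V$ | $t^A_{iI}$ |
|---|---|---|---|---|---|
| (a) | 1 | arbitrary | $0$ | adjoint | $\delta^A_I$ |
| (b) | 2 | $u(1)$ | $\epsilon_{ij}$ | $0$ | $0$ |
| (c) | 3 | $so(3)$ | $\epsilon_{Iij}$ | singlet | $\delta_{iI}$ |

For any data we define an action of the form (2.1), whose Lagrangian is (4.2) below.

**Theorem 1.** *In cases (a), (b) and (c) the action has $\mathcal N$ local supersymmetries, in addition to diffeomorphism, Lorentz and $\mathfrak k$ gauge invariance.*

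**Theorem 2.** *Take arbitrary data, and add to the action any local terms of fourth or higher order in the fermions. If the result has $\mathcal N$ local supersymmetries, then either $c=0$ or $\mathfrak k$ has rank one. If moreover the $c_I$ span $so(\mathcal N)$ and the tensors $t^A$ are linearly independent, the data are (a), (b) or (c).*

The last two hypotheses say that the R-symmetry is gauged and that no fermion decouples from the field strengths. Case (b) is the theory of [3]. Case (a) includes the group $U(1)\times SU(2)$ of [1].

## 3 Mathematical setup

### 3.1 Spinor-valued forms

We use two-component spinors, with $x_\alpha=x^\beta\epsilon_{\beta\alpha}$ and $\epsilon_{12}=\epsilon^{12}=1$. The parity $|x|$ is the form degree plus the Grassmann parity, and $xy=(-1)^{|x||y|}yx$. Complex conjugation, denoted by a bar, preserves the order of factors. Wedges are omitted, and $\simeq$ means equality up to a locally exact form.

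We write $\langle x,y\rangle=x_\alpha y^\alpha$, and likewise for dotted spinors. For Dirac spinors the bracket is the sum of the two. A dot denotes full contraction, as in $X\cdot Y=X_{\alpha\dot\alpha}Y^{\alpha\dot\alpha}$.

Objects with two spinor indices act as matrices. For the Hermitian vierbein, which absorbs the AdS radius,

$$(e\bar x)^\alpha=e^\alpha{}_{\dot\alpha}\bar x^{\dot\alpha},\qquad (ex)^{\dot\alpha}=e_\alpha{}^{\dot\alpha}x^\alpha,\qquad e^{\alpha\dot\alpha}e^{\beta\dot\beta}=\tfrac12\big(\epsilon^{\dot\alpha\dot\beta}E^{\alpha\beta}+\epsilon^{\alpha\beta}\bar E^{\dot\alpha\dot\beta}\big). \tag{3.1}$$

Thus $e^2$ acts as $E$ on undotted spinors and as $\bar E$ on dotted ones.

A two-form splits as $X=X_++X_-$ along $E$ and $\bar E$. The operator $\star X=X_+-X_-$ is the Hodge dual up to a factor $\pm i$. The four-form $v=E\cdot E=-\bar E\cdot\bar E$ is imaginary, and we orient spacetime so that $-iv$ is positive.

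### 3.2 The gauge potential

An $su(2,2|n)$ connection $\mathcal A$ consists of a $4\times4$ block $\Omega$, an anti-Hermitian block $U_{ab}$, and $n$ columns $C_a$ of Dirac-spinor one-forms. We take

$$\Omega=\omega+\bar\omega+e ,$$

which is the anti-de Sitter ground state of the transvection fields used in [1]. The columns are

$$\underbrace{(\psi_i,\bar\psi_i)}_{\text{gravitini}},\qquad \underbrace{(u_A,0)}_{\text{matter}},\qquad \underbrace{(\psi_i,0),\ (0,\bar\psi_i)}_{\text{spectators}},\qquad u_A=e\bar\chi_A . \tag{3.2}$$

The spectator columns contain no new fields, and they are omitted when $V=0$. The block $U$ is the gauge field $A_I$ acting on the columns. If necessary we add empty columns, so that $U$ is traceless and $\mathfrak k$ acts faithfully on the empty columns.

Case (b) has $n=2$ and case (c) has $n=10$. Case (a) has $n=3+\dim\mathfrak k$ when $\mathfrak k$ is semisimple.

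We abbreviate $u_{iI}=t^A_{iI}u_A$ and $\bar\chi_{iI}=t^A_{iI}\bar\chi_A$. Conjugate quantities carry $\bar t$.

### 3.3 The field strength

Let $\tilde C_a$ be the complex conjugate of $C_a$ with its two halves exchanged. The blocks of $\mathcal F=d\mathcal A+\mathcal A^2$ are

$$\begin{aligned}
\mathcal R&=d\Omega+\Omega\Omega+C_a\otimes\tilde C_a,\\
\mathcal X_a&=dC_a+\Omega C_a+U_{ab}C_b,\\
\mathcal F_{ab}&=dU_{ab}+U_{ac}U_{cb}+\langle C_a,\tilde C_b\rangle .
\end{aligned}\tag{3.3}$$

Let $D$ be the Lorentz- and $\mathfrak k$-covariant derivative, with curvatures $R$ and $F_I$, and define

$$S^{\alpha\dot\alpha}=\psi_i^\alpha\bar\psi_i^{\dot\alpha},\qquad Z^{\alpha\dot\alpha}=u_A^\alpha\bar u_A^{\dot\alpha},\qquad T=De+S .$$

We need the following components of (3.3).

- The Lorentz component is $\mathcal R^{\alpha\beta}=R^{\alpha\beta}+E^{\alpha\beta}+\psi_i^\alpha\psi_i^\beta$.
- The two transvection components are $\mathcal T=De+2S$ and $\mathcal T+Z$.
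- The gravitino components are $\mathcal X_i=(\rho_i,\bar\rho_i)$, with $\rho_i=D\psi_i+e\bar\psi_i$.
- The matter components are $\mathcal X_A=(Du_A,eu_A)$.
- The internal block contains $\mathcal F_{Ai}=-\langle\psi_i,u_A\rangle$ and $\mathcal F_{ij}=c_{Iij}F_I+k_{ij}$, where $k_{ij}=\langle\psi_i,\psi_j\rangle+\langle\bar\psi_i,\bar\psi_j\rangle$.

The combinations

$$\mathcal F_I=F_I+\tfrac12c_{Iij}k_{ij},\qquad M_I=\langle\psi_i,u_{iI}\rangle,\qquad G_I=\mathcal F_I+M_I,\qquad \hat F_I=G_I+\bar M_I \tag{3.4}$$

are therefore linear in the internal block, with constant coefficients. In cases (a)–(c) one has $\mathcal F_{ij}=c_{Iij}\mathcal F_I$. We define symmetric matrices $f_I$ and $\bar f_I$ by

$$\hat F_{+I}=f_I\cdot E,\qquad \hat F_{-I}=\bar f_I\cdot\bar E .$$

## 4 Lagrangian, dynamics and symmetries

### 4.1 The generalized Hodge operator

Let

$$P=\mathcal R^{\alpha\beta}\mathcal R_{\alpha\beta}-2\langle\rho_i,\rho_i\rangle . \tag{4.1}$$

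The action is the real quantity $-i\int\mathcal L$, where

$$\boxed{\;\mathcal L=\Big[P+\tfrac43\langle Du_A,e\bar u_A\rangle-2G_IG_I-\text{c.c.}\Big]-2\hat F_I\star\hat F_I-\tfrac83\big(\mathcal T-\tfrac23Z\big)\cdot\star Z\;} \tag{4.2}$$

Every term is a product of two curvature components, with or without a Hodge dual. The supertrace form on $u(2,2|n)$ is nondegenerate. Hence (4.2) has the form (2.1) with $\circledast=B_0+B_1*$, where $B_0$ and $B_1$ are constant endomorphisms that commute with the Lorentz algebra and with $\mathfrak k$.

On the Lorentz and gravitino components, $\circledast$ is the chirality operator of [1,2]. On the matter columns it is the same operator multiplied by $-2/3$. On the spectator columns it vanishes, so the condition $\circledast^2=-1$ of [1] is not imposed.

The spectators serve only to express the last term of (4.2) through curvatures. If that term is instead added as an explicit torsion coupling, the $\mathcal N=3$ model needs only $su(2,2|4)$.

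When the fermions vanish, (4.2) describes Einstein–Yang–Mills theory with a negative cosmological constant. The cosmological term is $2v$. The Yang–Mills term is $-\frac23v(f_I\cdot f_I+\bar f_I\cdot\bar f_I)$, and the bracket is a positive multiple of $F_{I\mu\nu}F_I^{\mu\nu}$. Both kinetic terms thus have the standard sign.

### 4.2 Field equation of the Lorentz connection

Introduce

$$\nabla_A=Du_A+S\bar\chi_A=T\bar\chi_A-eD\bar\chi_A,\qquad Q=\langle\chi_A,\chi_B\rangle\langle\bar\chi_A,\bar\chi_B\rangle ,$$

and the chiral Lagrangian

$$L=P-2G_IG_I+2\hat F_{-I}\hat F_{-I}-\tfrac43\langle\bar u_A,e\nabla_A\rangle+\tfrac19vQ , \tag{4.3}$$

which does not contain $\bar\omega$. Appendix B proves that, in cases (a)–(c),

$$\mathcal L=L-\bar L-\tfrac83(T-Z)\cdot\star Z,\qquad L+\bar L\simeq-2\big(T-\tfrac13Z\big)\cdot\big(T-\tfrac13Z\big). \tag{4.4}$$

For arbitrary data these relations hold up to terms quartic in the fermions.

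Appendix B also gives the variations under $\delta\omega=\kappa$. With $j_X=-X^\alpha{}_{\dot\gamma}\,e^{\beta\dot\gamma}\kappa_{\alpha\beta}$, they are

$$\delta P\simeq4j_T,\qquad \delta\langle\bar u_A,e\nabla_A\rangle=j_Z,\qquad \delta(T\cdot\star Z)=2j_Z . \tag{4.5}$$

In particular, $L$ is stationary with respect to $\omega$ when $T=Z/3$.

Now expand around the connection that solves $T=0$. By (4.5), the dependence of $L-\bar L$ and of $\mathcal L$ on the contorsion has the form

$$q+y\,T\cdot\star Z .$$

Here $q$ is the nondegenerate algebraic quadratic form of Einstein–Cartan theory. The coefficient is $y=-2/3$ for $L-\bar L$ and $y=-10/3$ for $\mathcal L$.

The stationary point is $T=-yZ/2$, and the stationary value is $-\frac14y^2Z\cdot\star Z$. After the connection is eliminated, the two Lagrangians therefore differ by

$$\big(\tfrac83-\tfrac{25}9+\tfrac19\big)Z\cdot\star Z=0 .$$

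The second relation in (4.4) then gives the reduced Lagrangian

$$\mathcal L_{\rm red}\simeq 2L\big|_{T=Z/3}. \tag{4.6}$$

It suffices to find a symmetry of (4.6). Indeed, the first-order Lagrangian is $\mathcal L_{\rm red}+q(\kappa)$, where $\kappa$ is now the deviation of the connection from its stationary value. The variation of the vierbein in $q$ is cancelled by $\delta\kappa=-\frac12q^{-1}(\delta q)\kappa$. No constraint on the fields is needed.

### 4.3 Local supersymmetry

The reduced action is real, so we only need to treat the left-handed parameters $\lambda_i$. The terms with $\bar\lambda_i$ follow by conjugation. The transformation is

$$\begin{aligned}
\delta e^{\alpha\dot\alpha}&=-\lambda_i^\alpha\bar\psi_i^{\dot\alpha}, & \delta A_I&=-c_{Iij}\langle\lambda_i,\psi_j\rangle+a_I,\\
\delta\psi_i&=D\lambda_i+\eta_i, & \delta\bar\psi_i&=\xi_i+\theta_i+\zeta_i,\\
\delta\chi_A&=-2t^A_{iI}f_I\lambda_i, & \delta\bar\chi_A&=0 .
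\end{aligned}\tag{4.7}$$

Here $D$ uses the connection with $T=Z/3$, and

$$\begin{gathered}
\xi_i=e\lambda_i,\qquad \theta_j=2c_{Iij}\bar f_I\xi_i,\qquad a_I=-\langle\lambda_i,u_{iI}\rangle,\\
\eta_i=\tfrac13\big(\lambda_i\langle\chi_A,u_A\rangle-\chi_A\langle\lambda_i,u_A\rangle\big).
\end{gathered}\tag{4.8}$$

In case (c), $\zeta_j=\epsilon_{jik}\langle\lambda_i,\psi_k\rangle\bar\chi$. Otherwise $\zeta_j=0$.

The matter columns are not shifted by the derivative of a parameter. Instead $\chi$ transforms into the Yang–Mills curvature, so the matter ansatz is preserved. This is how the restriction found in [12] is avoided.

In appendix C we compute $\delta L$ to all orders in the fermions. Everything cancels except

$$\delta L\simeq 8\,X_{IJij}\,\hat F_{+I}\langle\bar\psi_j,\bar f_J\xi_i\rangle-4\,c_{Jil}\,\bar t^A_{lI}\,\hat F_{-I}\hat F_{-J}\langle\lambda_i,\chi_A\rangle , \tag{4.9}$$

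where

$$X_{IJij}=\delta_{IJ}\delta_{ij}+(c_Jc_I)_{ij}-t^A_{iI}\bar t^A_{jJ}.$$

We now evaluate (4.9) in the three cases.

- In case (a), $c=0$ and $t^A_I\bar t^A_J=\delta_{IJ}$.
- In case (b), $c^2=-1$ and $t=0$.
- In case (c), $(c_Jc_I)_{ij}=\delta_{iI}\delta_{jJ}-\delta_{IJ}\delta_{ij}$, and $c_{Jil}\bar t_{lI}=\epsilon_{JiI}$ is antisymmetric in $I,J$.

Both terms of (4.9) vanish in each case. The bosonic symmetries are manifest, so Theorem 1 is proved. ∎

## 5 Admissible gauge groups

### 5.1 The obstruction

For arbitrary data, (4.9) remains valid at linear order in the fermions, as noted at the end of appendix C. Quartic terms in the action do not contribute at this order. We show that no other transformation rule can remove (4.9).

Let $\delta'$ be a local supersymmetry in the direction $n$. Let $\Delta=\delta'-\delta$, where $\delta$ is (4.7) with $\lambda_i=n_i\lambda$. Keep the terms linear in $\lambda$ and in the fermions, and let the bosonic fields solve the Einstein–Yang–Mills equations. The variations of the bosons then drop out.

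Invariance requires that (4.9), plus the fermionic field equations contracted with $\Delta$, integrate to zero. No derivative of $\lambda$ occurs in this expression, so the integrand vanishes pointwise.

The terms containing derivatives of the fermions are nonzero multiples of

$$\langle e\Delta\bar\psi_i,D\psi_i\rangle,\qquad \langle e\Delta\psi_i,D\bar\psi_i\rangle,\qquad \langle e^3\Delta\bar\chi_A,D\chi_A\rangle,\qquad \langle e^3\Delta\chi_A,D\bar\chi_A\rangle .$$

These derivatives are arbitrary at a point. Multiplication by $e$ is injective on spinor one-forms, and multiplication by $e^3$ is injective on spinors. Hence $\Delta$ vanishes on the fermions at this order, and (4.9) must vanish by itself.

The two terms of (4.9) contain different fermions, so they vanish separately. The Yang–Mills curvature of a local solution can be prescribed freely at a point. Regarding $t^A_I$ as a column vector with index $i$, we obtain

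$$n_iX_{IJij}=0,\qquad n^T\big(c_J\bar t^A_I+c_I\bar t^A_J\big)=0 . \tag{5.1}$$

### 5.2 Solution of the conditions

Suppose that (5.1) holds for every $n$. Then

$$\delta_{IJ}+c_Jc_I=\sum_At^A_I(\bar t^A_J)^T,\qquad c_Kt^A_I+c_It^A_K=0 . \tag{5.2}$$

Multiply the first equation on the left by $c_K$ and symmetrize in $K$ and $I$. The second equation eliminates $t$ and leaves

$$c_Kc_Jc_I+c_Ic_Jc_K=-\delta_{IJ}c_K-\delta_{KJ}c_I . \tag{5.3}$$

These are the Duffin–Kemmer–Petiau relations. They hold in every orthonormal basis of $\mathfrak k$.

For a unit vector $x\in\mathfrak k$, (5.3) gives $c_x^3=-c_x$. The eigenvalues of $c_x^2$ are therefore $0$ or $-1$, and $1+2c_x^2$ is invertible.

Now let $z$ be orthogonal to $x$ and commute with it. Taking $I=J=x$ and $K=z$ in (5.3) gives

$$c_z(1+2c_x^2)=0,$$

so $c_z=0$. Consequently, any $z$ with $c_z\ne0$ has a one-dimensional centralizer. Either $c=0$ or $\mathfrak k$ has rank one.

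Assume next that the $c_I$ span $so(\mathcal N)$. If $c=0$, then $\mathcal N=1$. Otherwise $\mathfrak k$ is $u(1)$ with $\mathcal N=2$, or $so(3)$ with $\mathcal N=3$. In the last two cases $c_x^3=-c_x$ fixes the normalization to be that of (b) or (c).

The first equation in (5.2) now determines $t^A_{iI}\bar t^A_{jJ}$. It equals $\delta_{IJ}$, $0$ and $\delta_{iI}\delta_{jJ}$ for $\mathcal N=1,2,3$ respectively. For linearly independent $t^A$, this fixes $V$ and $t$ up to a unitary change of basis, and gives (a), (b) and (c). Theorem 2 is proved. ∎

### 5.3 Models without spin-1/2 fields

If $V=0$, the first equation in (5.2) becomes $c_Jc_I=-\delta_{IJ}$. Each $c_I$ is then invertible, which is impossible for $\dim\mathfrak k\ge2$. In this family, a non-abelian gauge group therefore requires the matter columns.

The effective Lagrangian of [1] at $\tau=0$ is an example. Its two Dirac gravitini amount to four Majorana gravitini. Its operator $\circledast$ is the chirality operator on the Lorentz and fermionic components, and the Hodge dual on the internal ones. On backgrounds with vanishing dilation field, and to quadratic order in the fermions, it is thus (4.2) with $\mathcal N=4$, $V=0$ and $\mathfrak k=u(1)\oplus su(2)$ acting on $\mathbb R^4=\mathbb C^2$.

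Let $I\ne J$ label two $su(2)$ generators. Then (5.1) reads $n^Tc_Jc_I=0$. Both matrices are invertible, so $n=0$.

**Corollary.** *That Lagrangian has no local supersymmetry, even after arbitrary quartic fermion terms are added.*

This is consistent with the conditional invariance proved in [1]. It shows that the constraints used there cannot be removed by modifying the transformation rules.

## 6 Conclusions

An action quadratic in the curvature of one superconnection can contain non-abelian Yang–Mills fields and be exactly locally supersymmetric. The essential ingredient is the mixed curvature $\langle\psi_i,e\bar\chi_A\rangle$ of a gravitino column and a matter column. It gives $\mathcal N=3$ with gauge group $SO(3)$, and $\mathcal N=1$ with any compact gauge group. With the R-symmetry gauged, no further models exist in this family apart from the abelian $\mathcal N=2$ theory.

As in other uses of the matter ansatz, the components of the connection are not all independent. We have also given up the property $\circledast^2=-1$. The invariance of the action is off shell, but we have introduced no auxiliary fields and make no claim about off-shell closure of the algebra.

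Gravity multiplets with $\mathcal N\ge4$ contain scalar fields. Reaching them would require an enlargement of the present framework, for instance an operator $\circledast$ that depends on those scalars.

## Appendix A. Spinor identities

Let $\varphi$ be an even symmetric undotted matrix, and set $\Phi=\varphi\cdot E$. The definitions give

$$\langle x,y\rangle=-(-1)^{|x||y|}\langle y,x\rangle,\qquad \langle ex,y\rangle=-(-1)^{|x|}\langle x,ey\rangle,\qquad \langle\varphi x,y\rangle=-\langle x,\varphi y\rangle . \tag{A.1}$$

For even spinors the Schouten identity reads

$$\langle x,y\rangle z+\langle y,z\rangle x+\langle z,x\rangle y=0,\qquad \langle x,z\rangle\langle y,w\rangle-\langle y,z\rangle\langle x,w\rangle=\langle x,y\rangle\langle z,w\rangle . \tag{A.2}$$

For odd spinors one first factors out an odd scalar.

Equation (3.1) and the anticommutator of traceless $2\times2$ matrices give

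$$E\bar E=0,\qquad \Phi E=\tfrac13v\varphi,\qquad e\varphi e=\tfrac12\Phi,\qquad \varphi E+E\varphi=-\Phi . \tag{A.3}$$

Let $\varphi'$ be an independent dotted matrix, and set $\Phi'=\varphi'\cdot\bar E$. From (A.3) and its conjugate,

$$eE\varphi=-\tfrac32\Phi e,\qquad \varphi Ee=-\tfrac32\Phi e,\qquad \Phi\,\varphi'e=-\tfrac23\varphi'e^3\varphi=\Phi'e\varphi . \tag{A.4}$$

For odd zero-forms $x$ and $y$, (3.1) also gives

$$(ex)^{(\dot\alpha}(ey)^{\dot\beta)}=-\tfrac12\langle x,y\rangle\bar E^{\dot\alpha\dot\beta},\qquad \langle ex,ey\rangle=\langle x,Ey\rangle . \tag{A.5}$$

Finally, $Z_+^{\alpha\dot\alpha}=\frac12(E\chi_A)^\alpha\bar\chi_A^{\dot\alpha}$. Since $E^2=-v/2$, we have $Z_+\cdot Z_+=-vQ/8$. For any vector-valued two-form $X$ it follows that

$$\langle\bar u_A,eX\bar\chi_A\rangle=2X\cdot Z_+,\qquad Z\cdot Z=0,\qquad Z\cdot\star Z=-\tfrac14vQ . \tag{A.6}$$

## Appendix B. Chiral form of the Lagrangian

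The index $A$ is suppressed when it is simply summed.

**First relation in (4.4).** By (A.1) and (A.6),

$$\langle\bar u,e\nabla\rangle=-\langle Du,e\bar u\rangle+2S\cdot Z_+ .$$

Hence $L-\bar L$ is (4.2) with its last term replaced by $-\frac83(S+\frac13Z)\cdot\star Z$. The relation follows from $\mathcal T=T+S$.

**Second relation in (4.4).** The fields $\Omega$, $c_IA_I$ and $(\psi_i,\bar\psi_i)$ form an $osp(\mathcal N|4)$ connection. Its Chern–Weil form is locally exact:

$$P+\bar P+2T\cdot T-\mathcal F_{ij}\mathcal F_{ij}\simeq0 .$$

In cases (a)–(c), and for any data up to quartic terms,

$$\mathcal F_{ij}\mathcal F_{ij}\simeq2\mathcal F_I\mathcal F_I,\qquad M_I\bar M_I=S\cdot Z .$$

From (3.4) we have $\hat F^2-G^2-\bar G^2=2M_I\bar M_I-\mathcal F_I\mathcal F_I$. The Leibniz rule gives

$$\langle\bar u,eDu\rangle+\text{c.c.}=-De\cdot Z-d\langle\bar u,eu\rangle , \tag{B.1}$$

so $\langle\bar u,e\nabla\rangle+\text{c.c.}\simeq(3S-T)\cdot Z$. Adding these results,

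$$L+\bar L\simeq-2T\cdot T+\tfrac43T\cdot Z .$$

This is the required relation, because $Z\cdot Z=0$.

**Equation (4.5).** Integration by parts gives

$$\delta P\simeq-2D\mathcal R^{\alpha\beta}\kappa_{\alpha\beta}+4\rho_i^\alpha\psi_i^\beta\kappa_{\alpha\beta},\qquad D\mathcal R^{\alpha\beta}=2De^{(\alpha}{}_{\dot\gamma}\,e^{\beta)\dot\gamma}+2D\psi_i^{(\alpha}\psi_i^{\beta)} .$$

The terms with $D\psi$ cancel and leave $4j_T$. Directly, $\langle\bar u,e\kappa u\rangle=j_Z$.

By (A.6) the variation of $2T\cdot Z_+$ is $j_Z$, and by (B.1) that of $T\cdot Z$ is $-j_Z$. The variation of $T\cdot\star Z=2T\cdot Z_+-T\cdot Z$ is therefore $2j_Z$.

## Appendix C. The supersymmetry variation

### C.1 Variation of each term

Since $L$ is stationary in $\omega$, we are free to choose $\delta\omega^{\alpha\beta}=-2\lambda_i^{(\alpha}\psi_i^{\beta)}$. The part of (4.7) without $\eta,\theta,\zeta,a$ and $\delta\chi$ is then an $osp(\mathcal N|4)$ gauge transformation $\delta_0$. It acts by

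$$\delta_0\mathcal R^{\alpha\beta}=2\lambda_i^{(\alpha}\rho_i^{\beta)},\quad \delta_0\rho_i=\mathcal R\lambda_i+\mathcal F_{ij}\lambda_j,\quad \delta_0T=\lambda_i\bar\rho_i,\quad \delta_0\mathcal F_I=c_{Iij}\langle\lambda_i,\rho_j\rangle ,$$

where $\mathcal R$ now denotes the undotted Lorentz component.

We integrate the term containing $D\eta$ by parts, using the Bianchi identity

$$D\rho_i=\mathcal R\psi_i+T\bar\psi_i+\mathcal F_{ij}\psi_j-e\bar\rho_i .$$

With $K_I=c_{Iij}\big(\langle\lambda_i,\rho_j\rangle+\langle\eta_i,\psi_j\rangle\big)$, the result is

$$\delta P\simeq4\mathcal F_IK_I+4\langle\rho_j,\,c_{Iij}a_I\psi_i-e\theta_j-e\zeta_j\rangle+4\langle\bar\rho_i,e\eta_i\rangle+4\langle\eta_i,T\bar\psi_i\rangle . \tag{C.1}$$

Next, $\delta u=-\lambda_j\langle\bar\psi_j,\bar\chi\rangle$ and $\delta\bar u=e\delta\chi-\bar\psi_j\langle\lambda_j,\chi\rangle$. In $\delta G_I$ the terms with $D\lambda$ cancel between $Da_I$ and $\delta M_I$. After $Du$ is expressed through $\nabla$, the terms of type $\lambda\psi\bar\psi\bar\chi$ are

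$$\big(\langle\lambda_j,\psi_i\rangle-\langle\lambda_i,\psi_j\rangle\big)\langle\bar\psi_j,\bar\chi_{iI}\rangle+c_{Ilj}\langle\zeta_l,\bar\psi_j\rangle .$$

They vanish in (a) and (b), and in (c) they cancel on expanding the product of two epsilon tensors. Hence

$$\begin{aligned}
\delta G_I&=K_I+\langle\lambda_i,\nabla_{iI}\rangle+\langle\eta_i,u_{iI}\rangle+Y_I,\qquad Y_I=-2(c_Jc_I)_{ij}\langle\bar\psi_j,\bar f_J\xi_i\rangle,\\
\delta\bar M_I&=\langle\xi_i+\theta_i+\zeta_i,\bar u_{iI}\rangle+\langle\bar\psi_i,e\delta\chi_{iI}\rangle-\langle\bar\psi_i,\bar\psi_j\rangle\langle\lambda_j,\chi_{iI}\rangle ,
\end{aligned}\tag{C.2}$$

where $\nabla_{iI}=t^A_{iI}\nabla_A$.

The form $\hat F_-^2$ is the stationary value of $2(\bar f\cdot\bar E)\hat F-(\bar f\cdot\bar E)^2$ with respect to $\bar f$. Also $\delta\bar E^{\dot\alpha\dot\beta}=-2\bar\psi_i^{(\dot\alpha}\xi_i^{\dot\beta)}$. Therefore

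$$\delta(2\hat F_-^2-2G^2)=-4(\hat F_{+I}-\bar M_I)\,\delta G_I+4\hat F_{-I}\,\delta\bar M_I+8\hat F_{+I}\langle\bar\psi_i,\bar f_I\xi_i\rangle . \tag{C.3}$$

Finally, using $\nabla=T\bar\chi-eD\bar\chi$,

$$\begin{aligned}
\delta\langle\bar u,e\nabla\rangle={}&-\langle E\delta\chi,\nabla\rangle-\langle\lambda_j,\chi\rangle\langle\bar\psi_j,e\nabla\rangle-\langle\bar u,\bar\psi_j\rangle\langle\lambda_j,\nabla\rangle\\
&+\langle\bar u,\xi_j\rangle\big(\langle\bar\rho_j,\bar\chi\rangle+\langle\bar\psi_j,D\bar\chi\rangle\big)+\langle\chi,E\psi_j\rangle\langle\theta_j+\zeta_j,\bar\chi\rangle\\
&+\langle\bar u,e\eta_j\rangle\langle\bar\psi_j,\bar\chi\rangle+\langle\bar u,e\,\delta A\,u\rangle .
\end{aligned}\tag{C.4}$$

Thus $\delta L\simeq(\mathrm C.1)+(\mathrm C.3)-\frac43(\mathrm C.4)+\frac19\delta(vQ)$. The two terms containing $K_I$ combine into $4(\hat F_{-I}-M_I)K_I$.

### C.2 Cancellations

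In cases (a) and (c), $t^A_{iI}\bar t^B_{jI}=\delta_{ij}\delta^{AB}$. At $T=Z/3$ we have

$$\nabla_A=-ez_A,\qquad z_A=D\bar\chi_A-\tfrac13\bar\chi_B\langle\bar u_B,\bar\chi_A\rangle .$$

Equations (A.1) and (A.2) give

$$e\eta_i=\tfrac13\langle\bar u_A,\xi_i\rangle\bar\chi_A,\qquad \langle\eta_i,u_A\rangle=-\tfrac13\langle\bar u_B,\xi_i\rangle\langle\bar\chi_B,\bar\chi_A\rangle,\qquad \langle\bar u_B,\xi_i\rangle=\langle\chi_B,E\lambda_i\rangle . \tag{C.5}$$

Every term of $\delta L$ belongs to exactly one of the following twelve groups.

**1.** The terms containing $\rho$ are

$$4\big\langle\rho_j,\;c_{Iij}\big[(\hat F_{-I}-M_I)\lambda_i+a_I\psi_i\big]-e\theta_j-e\zeta_j\big\rangle .$$

By (A.3), $e\theta_j=c_{Iij}\hat F_{-I}\lambda_i$. The remaining terms occur only in case (c). There (A.2) gives $\epsilon_{kij}(a_k\psi_i-M_k\lambda_i)=\epsilon_{kij}\langle\lambda_i,\psi_k\rangle u=e\zeta_j$, so the group vanishes.

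**2.** The terms containing $\bar\rho$ are $4\langle\bar\rho_j,e\eta_j\rangle-\frac43\langle\bar u,\xi_j\rangle\langle\bar\rho_j,\bar\chi\rangle$. They cancel by (C.5).

**3.** Consider $-4\hat F_{+I}\langle\lambda_i,\nabla_{iI}\rangle+\frac43\langle E\delta\chi,\nabla\rangle$. Since $\nabla=-ez$, (A.4) gives $\langle Ef\lambda,\nabla\rangle=-\frac32\hat F_+\langle\lambda,\nabla\rangle$. The two terms cancel.

**4.** The terms bilinear in $f$ and $\bar f$ are

$$-4\hat F_{+I}Y_I+8\hat F_{+I}\langle\bar\psi_i,\bar f_I\xi_i\rangle+4\hat F_{-J}\langle\bar\psi_j,e\delta\chi_{jJ}\rangle .$$

By (A.4), $\hat F_{-J}\,ef_I\lambda=\hat F_{+I}\bar f_J\xi$. Their sum is the first term of (4.9).

**5.** Consider $4\hat F_{-I}\langle\xi_i+\theta_i,\bar u_{iI}\rangle$. The part with $\xi$ vanishes because $E\bar E=0$. By (A.3),

$$\langle\bar u,\bar f\xi\rangle=\tfrac12\hat F_-\langle\lambda,\chi\rangle , \tag{C.6}$$

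so the part with $\theta$ is the second term of (4.9).

**6.** Collect $4\bar M_I\langle\lambda_i,\nabla_{iI}\rangle$ and the terms of (C.4) that contain $\bar\psi$ explicitly. By (A.5),

$$\langle\lambda,\chi\rangle\langle\bar\psi,\bar Ez\rangle=-\langle\bar\psi,\bar u\rangle\langle\xi,z\rangle-\langle\bar\psi,\xi\rangle\langle\bar u,z\rangle .$$

The terms with $z$ then add up to

$$-\tfrac43\big[\langle\bar\psi,\bar u\rangle\langle\xi,z\rangle+\langle\xi,\bar\psi\rangle\langle\bar u,z\rangle+\langle\bar u,\xi\rangle\langle\bar\psi,z\rangle\big],$$

which vanishes by (A.2). The difference $D\bar\chi-z$ leaves

$$-\tfrac49\langle\bar u_A,\xi_j\rangle\langle\bar\psi_j,\bar\chi_B\rangle\langle\bar u_B,\bar\chi_A\rangle .$$

By (C.5), the term $-\frac43\langle\bar u,e\eta_j\rangle\langle\bar\psi_j,\bar\chi\rangle$ is the same product with its last two factors interchanged. Both factors are odd, so the two contributions cancel.

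**7.** By (C.5) and (A.3),

$$-4\hat F_{+I}\langle\eta_i,u_{iI}\rangle=-\tfrac29v\langle\chi_B,\delta\chi_A\rangle\langle\bar\chi_B,\bar\chi_A\rangle .$$

This cancels $\frac19v\,\delta Q$.

**8.** By $T=Z/3$, (C.5) and (A.5),

$$4\langle\eta_j,T\bar\psi_j\rangle+4\bar M_I\langle\eta_i,u_{iI}\rangle=\tfrac83\langle\bar\psi_j,\bar u_A\rangle\langle\eta_j,u_A\rangle=\tfrac49Q\langle\bar\psi_j,\bar E\xi_j\rangle .$$

This cancels $\frac19Q\,\delta v$, because $\delta v=-4\langle\bar\psi_j,\bar E\xi_j\rangle$.

**9.** The last term of (C.4) occurs only in case (a). Let $g_{ABC}$ be the totally antisymmetric structure constants. The term is proportional to

$$g_{ABC}\langle E\chi_A,u_B\rangle\langle\lambda,u_C\rangle=\tfrac12g_{ABC}\langle E\chi_A,\lambda\rangle\langle u_B,u_C\rangle .$$

It vanishes because $\langle u_B,u_C\rangle$ is proportional to $\bar E$.

The last three groups are nonzero only in case (c).

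**10.** Here $Y_k=2\langle\bar\psi_j,\bar f_k\xi_j\rangle-2\langle\bar\psi_j,\bar f_j\xi_k\rangle$. By (A.2) and (C.6),

$$4\bar M_kY_k=8\langle\bar\psi_k,\bar\psi_j\rangle\langle\bar u,\bar f_k\xi_j\rangle=4\hat F_{-k}\langle\bar\psi_k,\bar\psi_j\rangle\langle\lambda_j,\chi\rangle .$$

This cancels the contribution of the last term of $\delta\bar M$.

**11.** The remaining terms linear in $\bar f$ are $\epsilon_{kij}$ times

$$4\hat F_{-k}\big(\langle\eta_i,\psi_j\rangle-\langle\lambda_i,\psi_j\rangle\langle\chi,u\rangle\big)-\tfrac83\langle\chi,E\psi_j\rangle\langle\bar f_k\xi_i,\bar\chi\rangle .$$

The last identity in (A.4), with $\varphi_{\alpha\beta}=-\chi_{(\alpha}\psi_{\beta)}$ and the odd scalar factored out, gives

$$\langle\chi,E\psi\rangle\langle\bar f\xi,\bar\chi\rangle=\tfrac12\hat F_-\big(\langle u,\psi\rangle\langle\chi,\lambda\rangle-\langle\lambda,\psi\rangle\langle\chi,u\rangle\big).$$

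Inserting $\eta$ from (4.8), the sum becomes

$$-\tfrac43\hat F_-\big[\langle\lambda,\psi\rangle\langle\chi,u\rangle+\langle\chi,\psi\rangle\langle\lambda,u\rangle+\langle u,\psi\rangle\langle\chi,\lambda\rangle\big],$$

which vanishes by (A.2).

**12.** Set $W=\epsilon_{kij}\langle\psi_k,\psi_j\rangle\langle\chi,E\lambda_i\rangle\langle\bar\chi,\bar\chi\rangle$. By (A.2) and (C.5),

$$-4\epsilon_{kij}M_k\langle\eta_i,\psi_j\rangle=\tfrac23W,\qquad -\tfrac43\langle\chi,E\psi_j\rangle\langle\zeta_j,\bar\chi\rangle=-\tfrac23W .$$

These cancel, and (4.9) follows.

Only groups 1, 3, 4 and 5 contain terms linear in the fermionic fields. Their evaluation at that order uses no property of $c$ or $t$ beyond $\mathfrak k$-invariance and the antisymmetry of $c_I$. This justifies the use of (4.9) for arbitrary data in section 5.
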